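# On smoothly trivial symplectomorphisms of minimal Kähler surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We exhibit a minimal simply connected Kähler surface without Lagrangian spheres whose symplectic mapping class group is not finitely generated. Its smoothly trivial subgroup has infinite rank, even modulo all the symplectomorphisms which are fragile in the sense of Seidel. On the elliptic surfaces $E(n)$, $n\ge 3$, we obtain the analogous result for the homotopy group $\pi_{2n-4}$ of the symplectomorphism group.

## 1. Introduction

Let $(X,\omega)$ be a closed simply connected symplectic $4$-manifold, and let
$$G(X,\omega):=\pi_0\,\mathrm{Symp}(X,\omega)$$
be its symplectic mapping class group. Denote by $G_{\mathbb Z}$ the subgroup acting trivially on cohomology, and by $G_*$ the kernel of $G\to\pi_0\,\mathrm{Diff}(X)$.

Following Seidel [Se08], call a symplectomorphism $\varphi$ *potentially fragile* if $(\omega,\varphi)$ has a smooth deformation $(\omega^s,\varphi^s)$, $0\le s<\varepsilon$, such that $\varphi^s$ lies in the identity component of $\mathrm{Symp}(X,\omega^s)$ for $s>0$. Writing $G_{\rm fr}$ for the subgroup generated by these maps, we have a chain
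$$G_{\rm fr}\ \vartriangleleft\ G_*\ \vartriangleleft\ G_{\mathbb Z}\ \vartriangleleft\ G .$$
By the *rank* of a group we mean the rank of its abelianization.

The first nontrivial elements of $G_*$ came from Dehn twists along Lagrangian spheres.

**Theorem 1.1** (Seidel [Se08]). *The square of a Dehn twist is always potentially fragile. On a complete intersection surface other than $\mathbb P^2$ and $\mathbb P^1\times\mathbb P^1$, such squares give nontrivial elements of $G_*$.*

Two basic questions are recorded in [SS20]. Seidel asked whether $G$ is finitely generated, and Donaldson asked whether $G_{\mathbb Z}$ is generated by squared Dehn twists.

Donaldson's question has a positive answer for rational surfaces with $c_1\cdot[\omega]>0$ [LLW22]. Konno, Lin, Mukherjee and Muñoz-Echániz [KLMM25] found minimal counterexamples by showing that $G_*\neq G_{\mathbb Z}$. This leaves the question open for $G_*$, the part of $G$ which smooth topology does not see.

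On K3 surfaces $G_*$ can be infinitely generated, by Sheridan and Smith [SS20] and Smirnov [Sm22]. There the symplectic class is orthogonal to infinitely many classes of square $-2$. For generic symplectic classes, large groups $G_*$ have been found on blow-ups. We refer to Shevchishin and Smirnov [ShSm20] for an elliptic ruled surface, to Smirnov [Sm23] for tori, and to Du [Du24] and the work of Du and Li reported in [Ko26] for K3 surfaces.

As far as we know, no *minimal* simply connected $4$-manifold was known for which $G_*$ is not generated by squared Dehn twists, or for which $G$ is not finitely generated. We settle both problems.

**Main Theorem.** *There is a minimal simply connected Kähler surface $(X,\omega)$, containing no Lagrangian sphere, for which $G_*/G_{\rm fr}$ and $G$ have infinite rank.*

The examples are properly elliptic surfaces, not necessarily algebraic.

* For $n\ge 3$, a *surface of type $n$* is an elliptic surface over $\mathbb P^1$ with $\chi(\mathcal O_X)=n$, with irreducible fibres and no multiple fibre. Its underlying manifold is $E(n)$.
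* A *surface of type $2$* is obtained from an elliptic K3 surface with irreducible fibres by a logarithmic transformation of order $2$ along a smooth fibre.

These surfaces are minimal and simply connected. Let $f$ be the class of a fibre if $n\geq 3$, and of the reduced double fibre if $n=2$. A class $a\in H^2(X,\mathbb R)$ with $a\cdot f>0$ is called *irrational* if the plane $\langle a,f\rangle$ is not defined over $\mathbb Q$.

**Theorem 1.2.** *Let $\omega$ be a Kähler form on a surface $X$ of type $2$. Assume that its class $a$ is irrational and that $a^2<(a\cdot f)^2$. Then $G_*/G_{\rm fr}$ and $G_{\mathbb Z}/G_{\rm fr}$ have infinite rank.*

**Theorem 1.3.** *Let $\omega$ be a Kähler form on a surface $X$ of type $n\ge3$. Assume that its class $a$ is irrational and that $a^2<n\,(a\cdot f)^2$. Then the kernel of*
$$\pi_{2n-4}\,\mathrm{Symp}(X,\omega)\longrightarrow\pi_{2n-4}\,\mathrm{Diff}(X)$$
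*has infinite rank.*

Every irrational class of positive square is a Kähler class for some complex structure of the given type, so these theorems are not empty. Their conclusions also hold for suitable integral Kähler forms on projective surfaces (Theorem 5.2).

Our invariants are variants of Kronheimer's Seiberg–Witten invariants of families of symplectic forms [Kr98]. The idea of using a class $A$ together with its conjugate $K-A$ is Smirnov's [Sm22]. It requires that neither class be represented by a pseudoholomorphic curve. When $K\cdot[\omega]>0$ the two classes cannot both be excluded by their areas. We exclude $A$ by its area, and $K-A$ by the minimality of $X$. For $n=2$ our classes $A$ have the numerical invariants of a torus of self-intersection $-1$, as for the elliptic twists of [ShSm20].

Section 2 collects some general principles, Section 3 constructs the invariants, and Section 4 studies periods. The theorems are proved in Section 5. Our method does not apply to surfaces of general type, and we leave open the following

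**Question.** Can $G_*(X,\omega)$ be nontrivial for a very general Kähler form on a minimal simply connected surface of general type?

## 2. Notation and general principles

Let $X$ be a surface of type $n\geq 2$, let $M$ be the underlying oriented manifold, and let $H:=H^2(M,\mathbb Z)$. The class $f$ is primitive; see [FM94] for this and the other standard facts on elliptic surfaces. Put
$$k:=n-1,\qquad j:=2k-2,\qquad (\kappa,m):=\begin{cases}(1,1)&\text{if } n=2,\\ (n-2,\,n)&\text{if } n\ge3.\end{cases}$$
Then $p_g=k$ and $b^+=2k+1$. The canonical class is $K=\kappa f$, and $m+\kappa=2k$.

For a real class $a$ define
$$\Delta(a):=\{A\in H\mid A\cdot f=1,\ A^2=-m,\ a\cdot A<0\}.$$
Every $A\in\Delta(a)$ satisfies
$$A^2-K\cdot A=-2k,\qquad \chi(\mathcal O_X)+\tfrac12(A^2-K\cdot A)=1,\qquad K\cdot(K-A)=-\kappa<0. \tag{1}$$

**Principle 1.** *Let $J$ be compatible with a symplectic form on $M$ with canonical class $K$. Then $K\cdot C\ge0$ for every $J$-holomorphic curve $C$.*

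*Proof.* Since $b^+>1$, the class $K$ is represented by an effective $J$-holomorphic curve [Ta96]. By positivity of intersections, an irreducible curve $C$ with $K\cdot C<0$ is a component of it and has $C^2<0$. By adjunction, $C$ is an embedded sphere of square $-1$.

The blow-up formula then gives two Seiberg–Witten basic classes which differ by $2C$. This is impossible, since all basic classes of $M$ are multiples of $f$ [FM97]. ∎

**Principle 2.** *If $a$ is a Kähler class on $X$, then no $A\in\Delta(a)$ is of type $(1,1)$.*

*Proof.* Otherwise, by (1) and Riemann–Roch, one of $A$ and $K-A$ is effective. But $a\cdot A<0$, while $f\cdot(K-A)<0$ and $f$ is nef. ∎

**Principle 3.** *Let $a$ be a real $(1,1)$-class on $X$ with $a^2>0$ and $a\cdot f>0$. If $a$ is not Kähler, there is a class $C\in H$ of type $(1,1)$ such that*
$$d:=C\cdot f\ge1,\qquad a\cdot C\le0,\qquad C^2\ge-\kappa d-2. \tag{2}$$

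*Proof.* The surface $X$ is Kähler because $b_1=0$, and $a$ lies in its positive cone. By the Nakai–Moishezon criterion of Buchdahl and Lamari [Bu99, La99], there is an irreducible curve $C$ with $a\cdot C\le0$. The fibres are irreducible and $a\cdot f>0$, so $C$ is not contained in a fibre. The last inequality is adjunction. ∎

Fix a Kähler form $\omega$ on $X$, of class $a$. A *Kähler sphere* is a smooth family $(I_z,\omega_z)$, $z\in S^{2k-1}$, of Kähler structures of type $n$ on $M$, with $[\omega_z]=a$, which equals $(X,\omega)$ at the base point. To treat all $n$ together, put
$$\mathcal G:=\begin{cases}G_{\mathbb Z}(X,\omega)&\text{if } n=2,\\ \pi_j\,\mathrm{Symp}(X,\omega)&\text{if } n\ge3.\end{cases}$$
We represent elements of $\mathcal G$ by maps $\alpha$ from the cube $[0,1]^j$ to $\mathrm{Symp}(X,\omega)$ sending the boundary to the identity. For $j=0$ this is a single symplectomorphism.

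**Principle 4.** *A Kähler sphere determines an element of $\mathcal G$, its monodromy, which is trivial in $\pi_j\,\mathrm{Diff}(M)$.*

*Proof.* Write the sphere as $[0,1]^j\times[0,1]$ modulo its boundary, with coordinates $(y,t)$. Moser's argument in the variable $t$ gives diffeomorphisms $\psi_{y,t}$ with $\psi_{y,t}^*\omega_{y,t}=\omega$. They equal the identity when $t=0$ or when $y$ is a boundary point. Set $\alpha(y):=\psi_{y,1}^{-1}$. The maps $\psi_{y,t}^{-1}$ contract $\alpha$ in $\mathrm{Diff}(M)$. ∎

## 3. The homomorphisms $\Psi_A$

Throughout this section we fix $X=(M,I)$, a Kähler form $\omega$ of class $a$, and a class $A\in\Delta(a)$.

Let $\mathcal P$ be the space of pairs $p=(g,\eta)$ consisting of a Riemannian metric and a real self-dual $2$-form. For the spin$^c$ structure with first Chern class $c=2A-K$, consider the Seiberg–Witten equations
$$D_B\Phi=0,\qquad F_B^+=q(\Phi)-i\eta .$$
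By (1), their expected dimension is $-2k$, and the Dirac operator has complex index $1$.

For a Kähler complex structure $J$ on $M$, let $\Pi_J\subset H^2(M,\mathbb R)$ be the real part of $H^{2,0}\oplus H^{0,2}$. Then $P:=\mathbb Ra\oplus\Pi_I$ is a maximal positive subspace. For $u\in P$, denote by $u_g^+$ the self-dual part of its $g$-harmonic representative. Define
$$\theta=(\theta_0,\theta')\colon\mathcal P\to P^*=\mathbb R\oplus\Pi_I^*,\qquad \theta(g,\eta)(u):=\int_M\eta\wedge u_g^+-2\pi\,c\cdot[u_g^+].$$
Reducible solutions exist exactly when $\theta=0$. The map $(g,\theta)$ makes $\mathcal P$ an affine bundle over the product of $P^*$ with the space of metrics.

If $J$ is a Kähler complex structure for which $a$ is of type $(1,1)$, put
$$\zeta_A(J)\in\Pi_I^*,\qquad \zeta_A(J)(u):=-4\pi\,A\cdot\mathrm{pr}_{\Pi_J}(u).$$
Both $\Pi_I$ and $\Pi_J$ are maximal positive subspaces of $a^\perp$, so the orthogonal projection $\Pi_I\to\Pi_J$ is an isomorphism. Hence $\zeta_A(J)$ is, up to a linear isomorphism, the $(0,2)$-part of $A$. In particular $\zeta_A(I)\ne0$, by Principle 2.

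Let $\mathsf R\subset P^*$ be the closed ray spanned by $(0,-\zeta_A(I))$, and set $\mathcal P^*:=\mathcal P\setminus\theta^{-1}(\mathsf R)$. This space is weakly contractible and carries no reducible solutions. Call a parameter *clear* if it lies in $\mathcal P^*$ and the equations have no solution for it. The set of clear parameters is open, and it is preserved by diffeomorphisms acting trivially on cohomology.

Given a map $\gamma$ from $S^{2k-1}$ to the clear parameters, extend it to a generic map from the ball $B^{2k}$ to $\mathcal P^*$. Let $N(\gamma)\in\mathbb Z$ be the signed number of solutions over the ball, for a fixed orientation of $P$. By the usual cobordism argument [LL01], $N(\gamma)$ is independent of the extension and invariant under homotopies through clear parameters. It is additive, and it is invariant under diffeomorphisms acting trivially on cohomology.

Call a pair $(\omega',J)$ *allowed* if $\omega'$ is a symplectic form with canonical class $K$, $J$ is compatible with $\omega'$, and
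$$[\omega']\cdot A<0<[\omega']\cdot a .$$
Let $g$ be the associated metric. Put $\rho:=iF_{B_0}^+$, where $B_0$ is Taubes' canonical connection on the anticanonical bundle. Fix a smooth odd function $\beta$ with $\beta(r)=1$ for $r\ge1$, and consider the line of parameters
$$\ell_{\omega',J}(r):=\big(g,\ \beta(r)\rho+r\omega'\big),\qquad r\in\mathbb R .$$

**Lemma 3.1.** *For a compact family of allowed pairs there is $R$ such that, for $|r|\ge R$, the parameters $\ell_{\omega',J}(r)$ are clear and $\theta_0$ has the sign of $r$.*

*Proof.* We have $\theta_0=r\,[\omega']\cdot a+O(1)$, so it remains to exclude solutions.

We use Taubes' compactness theorem in the following form. Suppose that $(\omega_i,J_i)\to(\omega',J)$ in $C^\infty$ and that $r_i\to+\infty$. If the equations with first Chern class $2E-K$ have solutions for the parameters $(g_i,\rho_i+r_i\omega_i)$, then $E$ is zero or is the class of an effective $J$-holomorphic curve. This is [Ta96, Theorem 1.3], stated there for a constant sequence $(\omega_i,J_i)$. The constants in its estimates depend only on $E$ and on bounds for finitely many derivatives of the almost Kähler structure, so the same proof covers a convergent sequence.

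Solutions with $r_i\to+\infty$ would thus give a curve of class $A$, and this class has negative area. By charge conjugation, solutions with $r_i\to-\infty$ become solutions with first Chern class $-c=2(K-A)-K$ and perturbation $\rho_i+|r_i|\omega_i$. They would give a curve of class $K-A$, contradicting (1) and Principle 1. ∎

**Lemma 3.2.** *Let $(\omega,J)$ be a Kähler structure of type $n$ with canonical class $K$. Then there are no solutions along $\ell_{\omega,J}$, and $\theta'=\zeta_A(J)$ on the whole line. In particular, the whole line $\ell_{\omega,I}$ is clear.*

*Proof.* Along this line $\eta$ is a function times $\omega$. On a Kähler surface, a solution with a perturbation of type $(1,1)$ has $F_B^{0,2}=0$ [Mo96, Chapter 7]. Its existence would contradict Principle 2.

For $u\in\Pi_I$ we have $u\cdot a=0$. Therefore $u_g^+$ is the harmonic form of class $\mathrm{pr}_{\Pi_J}(u)$, and its wedge product with $\eta$ vanishes. Since $K$ is of type $(1,1)$, we obtain $\theta'=\zeta_A(J)$. Finally, $\theta'=\zeta_A(I)$ implies $\theta\notin\mathsf R$. ∎

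Now let $\alpha$ represent an element of $\mathcal G$. The space of $\omega$-compatible almost complex structures is contractible. So we can choose a family $J_{y,t}$ in it with
$$J_{y,0}=I,\qquad J_{y,1}=\alpha(y)_*I,\qquad J_{y,t}=I\ \text{ for } y\in\partial[0,1]^j .$$
For $R$ large, consider the $2k$-dimensional cube
$$Q\colon[0,1]^j\times[0,1]\times[-R,R]\to\mathcal P,\qquad Q(y,t,r):=\ell_{\omega,J_{y,t}}(r).$$
The faces $r=\pm R$ are clear by Lemma 3.1. The other faces consist of translates of $\ell_{\omega,I}$ by the maps $\alpha(y)$ or by the identity, so they are clear by Lemma 3.2. Define
$$\Psi_A(\alpha):=N(\partial Q).$$

**Proposition 3.3.** *The map $\Psi_A\colon\mathcal G\to\mathbb Z$ is a well defined homomorphism. For $n=2$ it vanishes on $G_{\rm fr}$.*

*Proof.* By Lemma 3.1, a change of $R$, of the family $J_{y,t}$, or of the representative $\alpha$ changes $\partial Q$ by a homotopy through clear parameters. So $\Psi_A$ is well defined.

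For $j>0$, additivity follows by placing two cubes side by side. For $j=0$, a cube for $\varphi\psi$ is obtained by gluing $Q_\varphi$ and $\varphi_*Q_\psi$ along the clear line $\varphi_*\ell_{\omega,I}$. The claim follows from the invariance of $N$ under $\varphi$.

Let $(\omega^s,\varphi^s)$ exhibit $\varphi$ as potentially fragile, and choose $\omega^s$-compatible structures $J^s$ with $J^0=I$. For small $s$ the pair $(\omega^s,J^s)$ is allowed. Its whole line is clear: for $|r|\ge R$ by Lemma 3.1, and for $|r|\le R$ by openness.

These are the only properties of $(\omega,I)$ used to define $\Psi_A$. We therefore obtain integers $\Psi^s_A(\varphi^s)$, which are independent of $s$ by homotopy invariance. They vanish for $s>0$, because $\varphi^s$ is then symplectically isotopic to the identity. ∎

**Proposition 3.4.** *If $\alpha$ is the monodromy of a Kähler sphere $(I_z,\omega_z)$, then $\Psi_A(\alpha)$ is congruent modulo $2$ to the degree of*
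$$S^{2k-1}\to\Pi_I^*\setminus\{0\},\qquad z\mapsto\zeta_A(I_z).$$

*Proof.* We use the wall crossing formula for families [LL01]. In our situation it says that the number of solutions over a generic map $S^{2k}\to\mathcal P\setminus\theta^{-1}(0)$ is congruent modulo $2$ to the degree of $\theta$ on that sphere. Indeed, over a generic $(2k+1)$-ball bounded by the sphere, the solutions form a compact $1$-manifold. Since $b_1=0$ and the Dirac index is $1$, each zero of $\theta$ contributes exactly one further boundary point.

With the notation of Principle 4, take $J_{y,t}:=\psi_{y,t}^*I_{y,t}$ in the definition of $\Psi_A(\alpha)$. All the pairs $(\omega,J_{y,t})$ are Kähler. By Lemma 3.2 there are no solutions over $Q$, and
$$\theta'(Q(y,t,r))=\zeta_A(I_{y,t}).$$
Glue $Q$ to the ball in $\mathcal P^*$ which computes $N(\partial Q)$. The number of solutions over the resulting $2k$-sphere is $\Psi_A(\alpha)$ modulo $2$.

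The degree of $\theta$ on this sphere is its intersection number with the ray $\mathsf R$, and only $Q$ can meet the ray. On $Q$ we may deform $\theta_0$ linearly into the function $r$, keeping the boundary away from $\mathsf R$. The intersection number is then, up to sign, the degree of $z\mapsto\zeta_A(I_z)$. ∎

## 4. Periods of elliptic surfaces

Let $\mathcal W$ be the space of pairs $(p,q)$ of binary forms of degrees $4n$ and $6n$ such that the Weierstrass surface
$$Y\colon\quad y^2=x^3+p(t)\,x+q(t)$$
is smooth and has a smooth fibre over $t=0$. It is Zariski open in a vector space. The holomorphic $2$-forms on $Y$ are
$$\sigma_h=h(t)\,dt\wedge dx/y,\qquad \deg h\le k-1 .$$
The orthogonal complement $\Lambda$ of the zero section and the fibre is an even unimodular lattice of signature $(2k,10n-2)$.

On the universal cover $\widetilde{\mathcal W}$ we regard $\Lambda$ as constant. Each $v\in\Lambda_{\mathbb R}$ then gives a holomorphic map
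$$P_v\colon\widetilde{\mathcal W}\to\mathbb C^k,\qquad P_v(w):=(\sigma_{t^i}\cdot v)_{0\le i<k}.$$
Its zero set $Z_v$ is the locus where $v$ is of type $(1,1)$. We call a zero *regular* if $dP_v$ is surjective there.

The monodromy group $\Gamma$ of the family has finite index in $O(\Lambda)$; compare [FM94, Chapter II]. Indeed, $\Lambda$ is the Milnor lattice of the singularity $y^2=x^3+t^{6n-1}$, and the Weierstrass equations include a morsification of this singularity. Its monodromy group is the kernel of the real spinor norm, by Ebeling [Eb84].

**Lemma 4.1.** *(i) For $v\neq0$, the set $Z_v$ is a proper analytic subset, and it is empty unless $v^2<0$.*

*(ii) If $v$ runs through a closed discrete subset of $\Lambda_{\mathbb R}$ on which $v^2$ is bounded below, then the sets $Z_v$ form a locally finite family.*

*Proof.* By the Hodge index theorem, the vectors in $\Lambda_{\mathbb R}$ of type $(1,1)$ at a point $w$ form a negative definite subspace. It varies continuously with $w$, which gives (ii).

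The vectors which are of type $(1,1)$ everywhere form a proper $\Gamma$-invariant subspace. This subspace is zero, since $\Gamma$ acts irreducibly by Borel density. ∎

For $b>0$, let $\mathcal U_b\subset\widetilde{\mathcal W}$ be the complement of all the $Z_\lambda$ with $0\ne\lambda\in\Lambda$ and $\lambda^2\ge-b$. It is open, dense and invariant under deck transformations. Put
$$O_b:=\{v\in\Lambda_{\mathbb R}\mid P_v\text{ has a regular zero in }\mathcal U_b\}.$$
The next lemma combines Green's infinitesimal criterion (compare [Co90]) with Ratner's theorem, which is used in the manner of [Ve15].

**Lemma 4.2.** *The set $O_b$ is a nonempty open $\Gamma$-invariant cone. It contains every vector of negative square which is not proportional to a vector of $\Lambda$.*

*Proof.* It is clearly a $\Gamma$-invariant cone, and it is open by the implicit function theorem.

To see that it is nonempty, take $p=0$ and $q=t_0^{6n}+t_1^{6n}$. Contracting the zero section gives a quasi-smooth hypersurface in $\mathbb P(1,1,2n,3n)$, with Jacobian ring
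$$S=\mathbb C[t_0,t_1,x]/(t_0^{6n-1},\,t_1^{6n-1},\,x^2),\qquad \deg x=2n .$$
By the Griffiths–Steenbrink description [St77], the $(1,1)$-part of $\Lambda_{\mathbb C}$ is $S_{7n-2}$ and the $(0,2)$-part is $S_{13n-2}$. The derivative of the periods in a direction $\dot q$ is multiplication by $\dot q$, up to a nonzero constant.

The space $S_{13n-2}$ is spanned by the monomials $x\,t_0^it_1^l$ with $i+l=11n-2$ and $i,l\ge5n$. Each of them is the product of $x\,t_0^{5n-2}\in S_{7n-2}$ with a form of degree $6n$. So the derivative is surjective for one complex $(1,1)$-class. This condition is Zariski open, hence it holds for some real $(1,1)$-class. It persists for nearby real $(1,1)$-classes at nearby points, and some of these points lie in $\mathcal U_b$.

Finally, let $v^2<0$. The identity component $L$ of the stabilizer of $v$ is generated by unipotents and is a maximal connected subgroup of $SO^0(\Lambda_{\mathbb R})$. Let $\Gamma^0:=\Gamma\cap SO^0(\Lambda_{\mathbb R})$. By Ratner's orbit closure theorem [Ra91], either $\Gamma^0L$ is dense, or $\Gamma^0\cap L$ is a lattice in $L$.

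In the second case $\mathbb Rv$ is the fixed space of $\Gamma^0\cap L$, by Borel density, so it is a rational line. In the first case $\Gamma v$ is dense in the quadric $\{u^2=v^2\}$. It therefore meets $O_b$, and $v\in O_b$. ∎

**Lemma 4.3.** *Let $v_0\in\Lambda_{\mathbb R}\setminus\Lambda_{\mathbb Q}$ and $\varepsilon>0$. Then $v_0+\Lambda$ contains infinitely many vectors $v$ with $-\varepsilon<v^2<0$ which are not proportional to a vector of $\Lambda$.*

*Proof.* Split off a hyperbolic plane $U\subset\Lambda$, with isotropic basis $e_1,e_2$ and $e_1\cdot e_2=1$. For $\lambda\in U^\perp$ and $l\in\mathbb Z$, the vector
$$e:=e_1+l\lambda-\tfrac12\,l^2\lambda^2\,e_2\in\Lambda$$
satisfies $e^2=0$ and $e\cdot e_2=1$. After possibly exchanging $e_1$ and $e_2$, we can choose $\lambda$ so that the polynomial $l\mapsto e\cdot v_0$ has an irrational coefficient in positive degree. By Weyl's theorem its values are dense modulo $1$.

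Given $\delta>0$, we can therefore find $e$ and $v\in v_0+\mathbb Ze_2$ with $0<e\cdot v<\delta$. Since $(v+ie)^2=v^2+2i\,e\cdot v$, at least $\varepsilon/(2\delta)-1$ of the vectors $v+ie$, $i\in\mathbb Z$, have square in $(-\varepsilon,0)$.

At most one of them is proportional to a lattice vector. Suppose that $v+ie=c\mu$ and $v+i'e=c'\mu'$ with $\mu,\mu'\in\Lambda$ and $i\ne i'$. Then $\mu$ and $\mu'$ are linearly independent, and $(i-i')e=c\mu-c'\mu'$ forces $c\in\mathbb Q$. This contradicts $v\notin\Lambda_{\mathbb Q}$. Letting $\delta\to0$ finishes the proof. ∎

We now pass from $Y_w$ to surfaces of type $n$. Let $X^0_w:=Y_w$ for $n\ge3$. For $n=2$, let $X^0_w$ be a logarithmic transform of order $2$ of $Y_w$ along the fibre $F$ over $t=0$. The primitive class in $H_1(F,\mathbb Z)$ which defines it is transported along $\widetilde{\mathcal W}$. The form $dt\wedge dx/y$ extends holomorphically to $X_w^0$, with a simple zero on the reduced double fibre.

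In both cases we have an identification
$$f^\perp/\mathbb Zf=\Lambda \tag{3}$$
compatible with periods. For $n\geq 3$ this is clear. For $n=2$, every class orthogonal to the fibre, on either surface, comes from their common open subset $Y_w\setminus F$. Thus both sides of (3) equal $H_2(Y_w\setminus F,\mathbb Z)$ modulo the radical of its intersection form.

Given $\xi=\xi_1t^{-1}+\dots+\xi_kt^{-k}$, cut $X_w^0$ over a small circle around $t=0$. Reglue by the fibrewise translation by $\xi(t)$, measured with respect to $dx/y$. This yields a surface $X_{w,\xi}$ of type $n$. By Kodaira's classification of elliptic surfaces with given Jacobian, every surface of type $n$ arises in this way [FM94, Chapter I].

Translation by $\xi$ times a radial cut-off function identifies $X_{w,\xi}$ smoothly with $X^0_w$. Under this identification $\sigma_h$ changes by the pull-back of a $2$-form on the base, and therefore
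$$[\sigma_h]_{X_{w,\xi}}=[\sigma_h]_{X_w^0}\pm\Big(\oint h\,\xi\,dt\Big)\,[\text{fibre}]. \tag{4}$$
The residue pairing between the polynomials $h$ and the tails $\xi$ is perfect. So, for a real class $a$ with $a\cdot f=1$, there is a unique $\xi(w)$ for which $a$ is of type $(1,1)$ on
$$X_w:=X_{w,\xi(w)},$$
and $\xi(w)$ depends smoothly on $w$. Over any smooth map from a closed ball to $\widetilde{\mathcal W}$, the $X_w$ form a smooth family. By Ehresmann's theorem we may regard it as a family of complex structures on $M$.

For $C\in H$ with $C\cdot f=d$, let $v_C\in\Lambda_{\mathbb R}$ be the image of $C-da$ under (3). Then
$$v_C^2=C^2-2d\,a\cdot C+d^2a^2 . \tag{5}$$
By (4) and the choice of $\xi(w)$, the periods of $C$ on $X_w$ are $P_{v_C}(w)$. In particular,
$$C\text{ is of type }(1,1)\text{ on }X_w\iff w\in Z_{v_C}. \tag{6}$$

## 5. Infinite rank of $G_*/G_{\rm fr}$ and of $\pi_{2n-4}\,\mathrm{Symp}$

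Rescaling, we may assume that $a\cdot f=1$. The inequalities in Theorems 1.2 and 1.3 then both read
$$0<a^2<m .$$

Fix $A_0\in H$ with $A_0\cdot f=1$, and put $v_0:=v_{A_0}$. Then $v_C\in dv_0+\Lambda$ whenever $C\cdot f=d$. The class $a$ is irrational if and only if $v_0\notin\Lambda_{\mathbb Q}$.

A class $A$ with $A\cdot f=1$ has $A^2\equiv\kappa\equiv m \pmod 2$, and adding $f$ raises its square by $2$. Together with (5), this shows that $A\mapsto v_A$ is a bijection
$$\Delta(a)\ \xrightarrow{\ \sim\ }\ \{v\in v_0+\Lambda\mid v^2>a^2-m\}. \tag{7}$$

Let $d_0$ be the largest integer $d$ with $d^2a^2\le\kappa d+2$, and put
$$b:=\big(\sqrt{\kappa d_0+2}+d_0\sqrt m\,\big)^2,\qquad \Delta':=\{A\in\Delta(a)\mid v_A\in O_b\}.$$
For given $n$, the numbers $d_0\geq 1$ and $b$ depend only on $a^2$.

**Proposition 5.1.** *Assume that $dv_0\notin\Lambda$ for $1\le d\le d_0$.*

*(i) The class $a$ is Kähler on $X_w$ for all $w$ outside a proper analytic subset $\mathcal Z\subset\widetilde{\mathcal W}$.*

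*(ii) Let $\omega$ be a Kähler form of class $a$ on any member $X=X_{w_0}$. For each $A\in\Delta'$ there is $\alpha_A\in\mathcal G$, trivial in $\pi_j\,\mathrm{Diff}(M)$, such that $\Psi_A(\alpha_A)$ is odd and $\Psi_{A'}(\alpha_A)$ is even for all other $A'\in\Delta(a)$.*

*Proof.* (i) Let $\mathcal B$ be the set of classes $C\in H$ which satisfy (2) and have $v_C^2\le0$. By (5), such a class has
$$d=C\cdot f\le d_0,\qquad v_C^2\ge-\kappa d_0-2 .$$
The vectors $v_C$ lie in finitely many cosets of $\Lambda$, and they are nonzero by assumption. By Lemma 4.1, the union $\mathcal Z:=\bigcup_{C\in\mathcal B}Z_{v_C}$ is locally finite and is a proper analytic subset. Now (i) follows from Principle 3 and (6).

(ii) Since $m\le\kappa+2$, every class in $\Delta(a)$ satisfies (2). So it belongs to $\mathcal B$ as soon as it is of type $(1,1)$ on some $X_w$.

Let $w\in\mathcal U_b$ be a regular zero of $P_{v_A}$. Suppose that $w\in Z_{v_C}$ for some $C\in\mathcal B$, with $C\cdot f=d$. Then $\lambda:=v_C-dv_A$ is a vector of $\Lambda$ of type $(1,1)$ at $w$. The triangle inequality in the negative definite space of $(1,1)$-vectors gives $\lambda^2\ge-b$. As $w\in\mathcal U_b$, we conclude that $v_C=dv_A$.

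It follows that $\mathcal Z$ coincides with $Z_{v_A}$ in a neighbourhood of $w$. By (7) and local finiteness, the neighbourhood can be chosen so that no other class of $\Delta(a)$ is of type $(1,1)$ anywhere in it.

Take a small $2k$-dimensional ball in this neighbourhood, centred at $w$ and transverse to $Z_{v_A}$. Join its boundary to $w_0$ by a path which avoids $\mathcal Z$, except possibly at $w_0$. The ball and the path together give a smooth map
$$\phi\colon B^{2k}\to\widetilde{\mathcal W}$$
sending the base point of $\partial B^{2k}$ to $w_0$. Let $I_z$, $z\in B^{2k}$, be the complex structures on $M$ defined by the surfaces $X_{\phi(z)}$.

The class $a$ is Kähler for every $z\in\partial B^{2k}$. By Kodaira–Spencer stability, a Kähler form of class $a$ extends locally to a smooth family of Kähler forms of class $a$. A partition of unity on the sphere then gives a Kähler sphere $(I_z,\omega_z)$ based at $(X,\omega)$. Let $\alpha_A$ be its monodromy, as in Principle 4.

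The map $z\mapsto\zeta_A(I_z)$ has exactly one zero on $B^{2k}$, and this zero is regular. Hence its degree on the boundary is $\pm1$. For $A'\ne A$, the map $z\mapsto\zeta_{A'}(I_z)$ has no zero on $B^{2k}$, and its degree is $0$. In both statements, a zero over $w_0$ is excluded by Principle 2. We conclude by Proposition 3.4. ∎

The proof of (i) uses only $a^2>0$. Thus every irrational class of positive square is Kähler on some $X_w$, as claimed in the Introduction.

*Proof of Theorems 1.2 and 1.3.* Write $X=X_{w_0,\xi}$. Since $a$ is of type $(1,1)$, we have $X=X_{w_0}$. As $v_0\notin\Lambda_{\mathbb Q}$, Proposition 5.1 applies. The set $\Delta'$ is infinite, by (7), Lemma 4.3 with $\varepsilon=m-a^2$, and Lemma 4.2.

Consider the homomorphism
$$\Psi:=(\Psi_A)_{A\in\Delta'}\colon\ \mathcal G\longrightarrow\prod_{A\in\Delta'}\mathbb Z .$$
The elements $\Psi(\alpha_A)$ are linearly independent modulo $2$, hence over $\mathbb Z$. So every subgroup of $\mathcal G$ containing all the $\alpha_A$ has an image of infinite rank.

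For $n\ge3$ this proves Theorem 1.3. For $n=2$ we apply it to $G_*$ and to $G_{\mathbb Z}$. Theorem 1.2 follows, since $\Psi$ vanishes on $G_{\rm fr}$ by Proposition 3.3. ∎

*Proof of the Main Theorem.* Take $n=2$. Choose $a$ with $a\cdot f=1$ and $0<a^2<1$, such that $a\cdot C\ne0$ for every nonzero $C\in H$. This last condition removes only countably many hyperplanes.

Such a class is irrational, since otherwise $\langle a,f\rangle^\perp$ would contain nonzero integral classes. By Proposition 5.1(i), it is the class of a Kähler form $\omega$ on a surface $X$ of type $2$.

A Lagrangian sphere would have a nonzero class orthogonal to $a$, so there is none. If $\varphi$ is a symplectomorphism and $C\in H$, then $a\cdot(\varphi^*C-C)=0$, whence $\varphi^*C=C$. Therefore $G=G_{\mathbb Z}$, and we conclude by Theorem 1.2. ∎

Finally, irrationality is not essential for the existence of examples.

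**Theorem 5.2.** *For every $n\ge2$ there is a projective surface of type $n$ with an integral Kähler form for which the conclusion of Theorem 1.2 (if $n=2$) or of Theorem 1.3 (if $n\ge3$) holds.*

*Proof.* Let $d_0$ and $b$ be the constants attached to the value $a^2=1/2$. The open cone $O_b$ contains a primitive vector $u\in\Lambda$. Choose an integer $l>d_0$ with $u^2/l^2>1/2-m$. Lift $u$ to $\tilde u\in f^\perp$, and put
$$a:=A_0-\tilde u/l+sf,$$
where $s\in\mathbb Q$ is chosen so that $a^2=1/2$. Then $v_0=u/l$, so the assumption of Proposition 5.1 holds. In particular the rational class $a$ is Kähler on some $X_w$, and this surface is projective.

The elements of $\Gamma$ congruent to the identity modulo $l$ form a subgroup of finite index. The orbit of $v_0$ under this subgroup is infinite and is contained in $(v_0+\Lambda)\cap O_b$. By (7), the set $\Delta'$ is infinite.

The proof of Theorems 1.2 and 1.3 now applies, and a multiple of the Kähler form is integral. ∎

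## References

[Bu99] N. Buchdahl, *On compact Kähler surfaces*, Ann. Inst. Fourier 49 (1999).

[Co90] D. Cox, *The Noether–Lefschetz locus of regular elliptic surfaces with section and $p_g\ge2$*, Amer. J. Math. 112 (1990).

[Du24] Y. Du, *Family Seiberg–Witten equation on Kähler surface and $\pi_i(\mathrm{Symp})$ on multiple-point blow ups of Calabi–Yau surfaces*, arXiv:2412.19375.

[Eb84] W. Ebeling, *An arithmetic characterisation of the symmetric monodromy groups of singularities*, Invent. Math. 77 (1984).

[FM94] R. Friedman, J. Morgan, *Smooth four-manifolds and complex surfaces*, Springer, 1994.

[FM97] R. Friedman, J. Morgan, *Algebraic surfaces and Seiberg–Witten invariants*, J. Algebraic Geom. 6 (1997).

[KLMM25] H. Konno, J. Lin, A. Mukherjee, J. Muñoz-Echániz, *Constraints on Lefschetz fibrations with four-dimensional fibers from Seiberg–Witten theory*, arXiv:2511.00601.

[Ko26] H. Konno, *Diffeomorphism groups and gauge theory for families*, arXiv:2604.15087.

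[Kr98] P. Kronheimer, *Some non-trivial families of symplectic structures*, preprint, 1998.

[La99] A. Lamari, *Le cône kählérien d'une surface*, J. Math. Pures Appl. 78 (1999).

[LL01] T.-J. Li, A.-K. Liu, *Family Seiberg–Witten invariants and wall crossing formulas*, Comm. Anal. Geom. 9 (2001).

[LLW22] J. Li, T.-J. Li, W. Wu, *Symplectic Torelli groups of rational surfaces*, preprint, 2022.

[Mo96] J. Morgan, *The Seiberg–Witten equations and applications to the topology of smooth four-manifolds*, Princeton Univ. Press, 1996.

[Ra91] M. Ratner, *Raghunathan's topological conjecture and distributions of unipotent flows*, Duke Math. J. 63 (1991).

[Se08] P. Seidel, *Lectures on four-dimensional Dehn twists*, in Lecture Notes in Math. 1938, Springer, 2008; arXiv:math/0309012.

[ShSm20] V. Shevchishin, G. Smirnov, *Elliptic diffeomorphisms of symplectic 4-manifolds*, J. Symplectic Geom. 18 (2020); arXiv:1708.01518.

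[Sm22] G. Smirnov, *Symplectic mapping class groups of K3 surfaces and Seiberg–Witten invariants*, Geom. Funct. Anal. 32 (2022); arXiv:2102.10811.

[Sm23] G. Smirnov, *Symplectic mapping class groups of blowups of tori*, arXiv:2208.07916.

[SS20] N. Sheridan, I. Smith, *Symplectic topology of K3 surfaces via mirror symmetry*, J. Amer. Math. Soc. 33 (2020); arXiv:1709.09439.

[St77] J. Steenbrink, *Intersection form for quasi-homogeneous singularities*, Compositio Math. 34 (1977).

[Ta96] C. H. Taubes, *SW ⇒ Gr: from the Seiberg–Witten equations to pseudo-holomorphic curves*, J. Amer. Math. Soc. 9 (1996), 845–918.

[Ve15] M. Verbitsky, *Ergodic complex structures on hyperkähler manifolds*, Acta Math. 215 (2015).
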